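\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\proofof}[1]{\noindent{\em Proof of Theorem~\ref{#1}: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp bounds and universality for indices of
inseparability in towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $M/L/K$ be a tower of finite separable totally ramified
extensions of local fields with residue characteristic $p$.
Keating bounded the generalized Hasse-Herbrand function
$\phi_{M/K}^l$ from below by a function $\lambda^l$ built from
the indices of inseparability of $L/K$ and $M/L$, and gave a
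sufficient condition for equality. We give a necessary and
sufficient condition, and we prove
$\phi_{M/K}^l\le(1+p^{-1}+\dots+p^{-l})\lambda^l$, where the
constant is best possible. When $[M:L]=p$ or $v_p([L:K])=1$ we
find all the sequences of indices of $M/K$ which are compatible
with given indices for the two steps. For general towers we show
that this problem encodes arbitrary systems of polynomial
equations over $\FF_p$. In particular, for every $K$ whose
residue field is not $\FF_2$, it is NP-hard to compute the
largest possible value of a single index of $M/K$.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect
residue field $\Kbar$ of characteristic $p$. To a separable
totally ramified extension $L/K$ of degree $n$, with
$v_p(n)=\nu$, one attaches integers $i_0\ge\dots\ge i_{\nu}=0$,
its {\em indices of inseparability}. These are due to Fried
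\cite{fried} in equal characteristic and to Heiermann
\cite{heier} in mixed characteristic. They carry the same
information as Heiermann's generalized Hasse-Herbrand functions
$\phi_{L/K}^0,\dots,\phi_{L/K}^{\nu}$, the last of which is $n$
times the classical function $\phi_{L/K}$.

Now let $M/L$ be a second such extension, with degree $m$ and
indices $i_0',\dots,i_{\mu}'$. We call the data
$(n,m,(i_j),(i_k'))$ the {\em type} of the tower $M/L/K$. The
type determines $\phi_{M/K}$, but it need not determine the
indices $i_l''$ of $M/K$; see \cite[Ex.~5.8]{fm} and
\cite[Rem.~7.8]{heier}. The strongest general result we know of
is a theorem of Keating \cite[Th.~3.3]{keat}, which extends
\cite[Prop.~5.10]{fm}. It states that
$\phi_{M/K}^l(x)\ge\lambda^l(x)$, where
\begin{equation} \label{lambda}
\lambda^l(x)=\min\{mi_j+p^ji_k'+p^{j+k}x:
0\le j\le\nu,\;0\le k\le\mu,\;j+k\le l\},
\end{equation}
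and that equality holds if for some $g\le l$ exactly one pair
with $j+k=g$ attains this minimum. This leaves open what happens
in the presence of ties, and more broadly which indices of $M/K$
are compatible with a given type.

After some preparation in Section~\ref{HH}, we give in
Section~\ref{towers} a necessary and sufficient condition for
$\phi_{M/K}^l(x)=\lambda^l(x)$, valid for all towers and all
$l,x$. We also bound $\phi_{M/K}^l$ from above, and we compute it
exactly below an explicit threshold. In Section~\ref{presc} we
let the tower vary within its type. We show that the lower bound
is attained for every type if $|\Kbar|>\nu+1$. If
$\Kbar\ne\FF_2$ then, away from the vertices of $\lambda^l$,
Keating's condition is necessary for the type to determine
$\phi_{M/K}^l(x)$. When $m=p$ or $\nu=1$ we list all the
sequences $(i_l'')$ that occur, and we deduce that our upper
bound is sharp.

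One would like such a list for every type, or at least a formula
for the largest value of $i_l''$. In Section~\ref{univ} we show
that no answer in terms of the type and $v_K(p)$ alone can exist.
For every system of polynomial equations over $\FF_p$ there are a
type and an $l$ such that, whenever $\Kbar\ne\FF_2$, the
inequality $i_l''\ge nm$ can be achieved precisely when the
system is solvable in $\Kbar$. Even for a fixed $K$ the problem
is therefore NP-hard. We do not know whether maximizing $i_l''$
is also hard when $\Kbar=\FF_2$.

As in \cite{keat}, we use the method of Tate and Lubin
\cite{lubin}, which turns a tower into a composition of power
series. The residual sums in our criterion already appear in the
proof of \cite[Th.~3.3]{keat}, where they are used when they have
a single term. The residues that enter them are closely related
to the residual polynomials studied by Pauli and Sinclair
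\cite{ps} and by Doris \cite{doris}. The adjustment of one
coefficient at a time in Section~\ref{presc} is in the spirit of
Monge's reduction algorithm \cite{monge}. Encoding equations by
configurations of vectors is an idea of von Staudt, and is the
basis of Mn\"ev's universality theorem \cite{mnev}.
\medskip

\noindent{\bf Notation} \\[\medskipamount]
All extensions are separable and totally ramified, of finite
degree $>1$ \\
$v_p=$ $p$-adic valuation of an integer, with $v_p(0)=\infty$ \\
$v_K$, $\OO_K$, $\pi_K=$ normalized valuation, valuation ring,
uniformizer of $K$ \\
$R\subset\OO_K$ is the set of Teichm\"uller representatives,
including 0 \\
$\overline{a}=$ residue class of an integral element $a$ \\
$n=[L:K]$, $m=[M:L]$, $\nu=v_p(n)$, $\mu=v_p(m)$ \\
$y^+=\max\{y,0\}$ \\
In characteristic $p$ we have $v_K(p)=\infty$, and we set
$0\cdot\infty=0$

\section{Indices and residues} \label{HH}

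This section collects basic facts about a single extension. They
are variants of results in \cite{heier} and \cite[\S2]{keat}; we
prove them in the form we need.

Choose uniformizers with
$\pi_K\equiv\pi_L^n\pmod{\pi_L^{n+1}}$. The {\em standard series}
of $L/K$ is the series $F(X)=\sum_{t\ge0}\alpha_tX^{n+t}$ with
$\alpha_t\in R$ and $F(\pi_L)=\pi_K$; thus $\alpha_0=1$.
Conversely, every series of this shape with nonzero derivative is
the standard series of an extension, since the Weierstrass
polynomial of $F(X)-\pi_K$ is a separable Eisenstein polynomial.
Heiermann's definition can be written as
\begin{equation} \label{def}
i_j=\min\{t+(v_p(n+t)-j)^+v_L(p):\alpha_t\ne0\}.
\end{equation}
We use this formula for all $j\ge0$, so that $i_j=0$ for
$j\ge\nu$. The $i_j$ are finite and independent of the
uniformizers \cite[Th.~7.1]{heier}. From (\ref{def}) we get
\begin{equation} \label{lip}
i_j\le i_q+(q-j)^+v_L(p)\qquad(j,q\ge0).
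\end{equation}
For $0\le j\le\nu$ and $x\ge0$ one sets
$\phi_{L/K}^j(x)=\min\{i_q+p^qx:0\le q\le j\}$. We say that $j$
is a {\em jump} of a nonincreasing sequence $(i_j)$ if $j=0$ or
$i_j<i_{j-1}$.

\begin{lemma} \label{source}
Let $j\ge0$ and set $q=\min\{v_p(i_j),\nu\}$. \\
(a) The minimum in (\ref{def}) is attained at $t=i_q$ and nowhere
else, and $v_p(n+i_q)=q$. Hence $\alpha_{i_q}\ne0$ and
$i_j=i_q+(q-j)^+v_L(p)$. \\
(b) If $j$ is a jump then $q\ge j$. \\
(c) If $q>j$ then $i_j=i_{j+1}+v_L(p)$.
\end{lemma}

\proof Let $t$ attain the minimum. Then $v_p(n+t)\le\nu$, since
otherwise $0$ would give a smaller value than $t$. As $n$ divides
$v_L(p)$ when the latter is finite, we have
$t\equiv i_j\pmod n$. Hence $v_p(n+t)=q$ and
$i_j=t+(q-j)^+v_L(p)$. Now (\ref{def}) gives $i_q\le t$ and
(\ref{lip}) gives $t\le i_q$, which proves (a). If $q<j$ then
$i_q=i_j$, so $j$ is not a jump. If $q>j$ then (\ref{lip}) gives
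$i_j\le i_{j+1}+v_L(p)\le i_q+(q-j)v_L(p)=i_j$. \qed

\begin{lemma} \label{change}
Suppose $q=v_p(t)<\nu$ and $t\ge i_q$. Replace $\alpha_t$ by any
element of $R$, required to be nonzero if $t=i_q$. Then the new
series defines an extension with the same indices.
\end{lemma}

\proof If $t>i_q$ then by (\ref{lip}) the quantity attached to
$t$ in (\ref{def}) exceeds $i_j$ for every $j$. If $t=i_q$ then
$\alpha_t\ne0$ by Lemma~\ref{source}(a), so the set of exponents
occurring in $F$ does not change. \qed \medskip

Set $E=nv_K(p)$. Call a sequence of integers
$(i_0,\dots,i_{\nu})$ {\em admissible of degree $n$ over $K$} if
$i_{\nu}=0$ and the following hold for $0\le j<\nu$:
\begin{enumerate}
\item If $v_p(i_{j+1})\le j$ then $i_j=i_{j+1}$.
\item If $v_p(i_{j+1})>j$ then $i_{j+1}<i_j\le i_{j+1}+E$, and
$v_p(i_j)\le j$ unless $i_j=i_{j+1}+E$.
\end{enumerate}

\begin{lemma} \label{adm}
The sequences of indices of the extensions of $K$ of degree $n$
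are precisely the admissible sequences.
\end{lemma}

\proof The indices of an extension satisfy Condition~1 by
Lemma~\ref{source}(a), and Condition~2 by (\ref{lip}) and
Lemma~\ref{source}(c). Conversely, let $(i_j)$ be admissible. Let
$T$ consist of 0 and the $i_j$ with $v_p(i_j)\le j$, and let
$i_j^*$ be the indices attached to $\sum_{t\in T}X^{n+t}$. For
$j<\nu$ formula (\ref{def}) gives
$i_j^*=\min\{t_j,i_{j+1}^*+E\}$, where
$t_j=\inf\{t\in T:v_p(t)\le j\}$. If $v_p(i_q)\le j$ then
$i_q\ge i_j$; this is clear for $q\le j$ and follows from
Condition~1 for $q>j$. Hence $t_j\ge i_j$, with equality if
$v_p(i_j)\le j$. If $v_p(i_j)>j$ then $i_j=i_{j+1}+E$. Descending
induction now gives $i_j^*=i_j$. \qed \medskip

Define
$F^*(\epsilon)=\pi_K^{-1}F(\pi_L(1+\epsilon))-1
=\sum_{h\ge1}c_h\epsilon^h$. Thus
\begin{equation} \label{ch}
c_h=\pi_K^{-1}\sum_{t\ge0}\binom{n+t}{h}\alpha_t\pi_L^{n+t}.
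\end{equation}
We define $\tilde{F}^*$ and $\tilde{c}_h$ in the same way for any
$\tilde{F}\in X^n\OO_K[[X]]$ with $\tilde{F}(\pi_L)=\pi_K$. The
minimal polynomial of $\pi_L$ is the Weierstrass polynomial of
both $F-\pi_K$ and $\tilde{F}-\pi_K$, so
\begin{equation} \label{unit}
\tilde{F}(X)-\pi_K=U(X)(F(X)-\pi_K)\quad\text{with }
U\in1+X\OO_K[[X]].
\end{equation}

\begin{lemma} \label{coef}
(a) $v_L(c_h)\ge i_{v_p(h)}$ for all $h\ge1$. \\
(b) Let $j$ be a jump and let $q$ be as in Lemma~\ref{source}.
Then $v_L(c_{p^j})=i_j$, and the residue class
$r_j\in\Kbar^{\times}$ of $c_{p^j}/\pi_L^{i_j}$ is equal to that
of
\[\binom{n+i_q}{p^j}\pi_K^{(i_q-i_j)/n}\cdot\alpha_{i_q}.\]
(c) For any $\tilde{F}$ as above,
$\phi_{L/K}^j(x)=\min\{v_L(\tilde{c}_{p^g})+p^gx:0\le g\le j\}$.
\end{lemma}

\proof We have $v_p(\binom{b}{h})\ge v_p(b)-v_p(h)$, with
equality if $h$ is a power of $p$ dividing $b$
\cite[Lemma~5.6]{heier}. So (a) follows from (\ref{def}) and
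(\ref{ch}). In (b), Lemma~\ref{source} shows that the term
$t=i_q$ contributes to $c_{p^j}$ with valuation exactly $i_j$,
and all other terms with larger valuation. For (c), note that
$\tilde{F}^*(\epsilon)=U(\pi_L(1+\epsilon))F^*(\epsilon)$ and
that $v_L(c_h)\ge i_{g-1}$ for $h<p^g$. Hence
$v_L(\tilde{c}_{p^g})\ge i_g$, with equality when $g$ is a jump.
The minimum defining $\phi_{L/K}^j(x)$ is attained at a jump, so
(c) follows. \qed

\section{Towers of extensions} \label{towers}

Let $M/L/K$ be a tower. Choose uniformizers with
$\pi_L\equiv\pi_M^m\pmod{\pi_M^{m+1}}$ and
$\pi_K\equiv\pi_L^n\pmod{\pi_L^{n+1}}$. Let
$G(X)=\sum_t\beta_tX^{m+t}$ be the standard series of $M/L$, and
let $c_h'$, $s_k$ be the analogs for $M/L$ of $c_h$, $r_j$. The
series $H=F\circ G$ lies in $X^{nm}\OO_K[[X]]$ and satisfies
$H(\pi_M)=\pi_K$ and $H^*=F^*\circ G^*$. Let $z_g$ be the
coefficient of $\epsilon^{p^g}$ in $H^*$. By
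Lemma~\ref{coef}(c),
\begin{equation} \label{zg}
\phi_{M/K}^l(x)=\min\{v_M(z_g)+p^gx:0\le g\le l\}.
\end{equation}

For $j,k,g\ge0$ define
\begin{gather*}
w(j,k)=mi_j+p^ji_k',\qquad w_g=\min\{w(j,k):j+k=g\}, \\
P_g=\{(j,k):j+k=g,\;w(j,k)=w_g\}.
\end{gather*}
Since $w(j,k+1)\le w(j,k)$, the sequence $(w_g)$ is
nonincreasing. If $j$ is not a jump of $(i_j)$ then
$w(j-1,k)\le w(j,k)$, and if $k$ is not a jump of $(i_k')$ then
$w(j,k-1)=w(j,k)$. Hence when $g$ is a jump of $(w_g)$, every
$(j,k)\in P_g$ is a pair of jumps; in particular $j\le\nu$ and
$k\le\mu$. For such $g$ we may therefore define
\[\rho_g=\sum_{(j,k)\in P_g}r_js_k^{p^j}\in\Kbar.\]
It also follows that the function (\ref{lambda}) is given by
$\lambda^l(x)=\min\{w_g+p^gx:g\le l\}$.

A jump $g$ of $(w_g)$ is a {\em tie} if $|P_g|\ge2$. It is
{\em active} at $(l,x)$ if $g\le l$ and
$w_g+p^gx=\lambda^l(x)$. These notions depend only on the type.
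Keating's condition for equality says that some active jump is
not a tie. (For $x=0$ this restatement uses
\cite[Lemma~3.5]{keat}.) Finally, set
\[y_g=\sum_{j+k=g}c_{p^j}(c'_{p^k})^{p^j},\qquad
\eta_g=\min\{mi_j+2p^ji_k':j+k=g-1\},\]
with $\eta_0=\infty$, and define
\[\psi^l(x)=\min\{v_M(y_g)+p^gx:g\le l\},\qquad
\eta^l(x)=\min\{\eta_g+p^gx:g\le l\}.\]

\begin{theorem} \label{main}
For $0\le l\le\nu+\mu$ and $x\ge0$ the following hold.
\\[\smallskipamount]
(a) $\phi_{M/K}^l(x)\ge\lambda^l(x)$, with equality if and only
if $\rho_g\ne0$ for some jump $g$ which is active at $(l,x)$.
\\[\smallskipamount]
(b) We have
\[\phi_{M/K}^l(x)-\lambda^l(x)\le(p^l-1)\cdot
\min\left\{\frac{(\lambda^l(x)-p^{l+1}x)^+}{p^{l+1}-p^l},\;
\frac{v_M(p)}{p^{l+1}-1}\right\}.\]
(c) If either of $\phi_{M/K}^l(x)$, $\psi^l(x)$ is less than
$\eta^l(x)$, then $\phi_{M/K}^l(x)=\psi^l(x)$.
\end{theorem}

The proof depends on two lemmas.

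\begin{lemma} \label{key}
For all $g\ge0$ we have $v_M(z_g-y_g)\ge\eta_g$.
\end{lemma}

\proof The coefficient $z_g$ is the sum of the terms
\[\tau=c_h\cdot\frac{h!}{\prod_uh_u!}\cdot\prod_u(c_u')^{h_u},\]
where $(h_u)_{u\ge1}$ runs over the sequences of nonnegative
integers with $\sum uh_u=p^g$, and $h=\sum h_u$. Fix such a
sequence, and set $j=\min_uv_p(h_u)$ and $k=g-j\ge0$. The
multinomial coefficient is divisible by each $\binom{h}{h_u}$,
hence by $p^{v_p(h)-j}$. By Lemma~\ref{coef}(a) and (\ref{lip}),
its product with $c_h$ has $M$-valuation at least $mi_j$.

If $h=p^j$ then $h_{p^k}=p^j$ is the only nonzero entry, and
$\tau=c_{p^j}(c'_{p^k})^{p^j}$. These terms add up to $y_g$.
Otherwise $h\ge2p^j$. Since $\sum u(h_u/p^j)=p^k$, every $u$ with
$h_u\ne0$ then satisfies $u<p^k$. So $k\ge1$ and
$v_M(c_u')\ge i_{k-1}'$ for these $u$, and
$v_M(\tau)\ge mi_j+2p^ji_{k-1}'\ge\eta_g$. \qed

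\begin{lemma} \label{flat}
If $g<\nu+\mu$ is a jump of $(w_g)$ and $w_{g+1}=w_g$, then
$v_p(w_g)=g$.
\end{lemma}

\proof Let $(j,k)\in P_g$. Suppose $k<\mu$. Since
$w(j,k+1)\ge w_{g+1}=w(j,k)$ we have $i_{k+1}'=i_k'$. Parts (b)
and (c) of Lemma~\ref{source} now give $v_p(i_k')=k$, and (b)
gives $v_p(mi_j)\ge\mu+j>g$. Hence $v_p(w_g)=j+k=g$. Suppose
$k=\mu$. Then $j<\nu$ and $w_g=mi_j$. From $w(j+1,\mu)\ge w_g$ we
get $i_{j+1}=i_j$, so $v_p(i_j)=j$ and again $v_p(w_g)=g$.
\qed \medskip

\proofof{main} Part (c) follows from (\ref{zg}) and
Lemma~\ref{key}.

For (a), we have $v_M(y_g)\ge w_g$ by Lemma~\ref{coef}(a), and
$\eta_g\ge w_{g-1}$ for $g\ge1$. Hence $v_M(z_g)\ge w_g$, so
$\phi_{M/K}^l\ge\lambda^l$ and $i_g''\ge w_g$. If $g$ is a jump
then $z_g/\pi_M^{w_g}$ has residue class $\rho_g$, while
$v_M(z_h)>w_g$ for $h<g$. Using (\ref{zg}) with $x=0$ we get
\begin{equation} \label{crit}
i_g''=w_g\iff\rho_g\ne0\qquad\text{for every jump $g$ of $(w_g)$.}
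\end{equation}
So the condition in (a) is sufficient. Conversely, suppose
$\phi_{M/K}^l(x)=\lambda^l(x)$. Then there is $h\le l$ with
$i_h''=w_h$ and $w_h+p^hx=\lambda^l(x)$. Let $g\le h$ be the jump
with $w_g=w_h$. It is active, so it suffices to show that
$i_g''=w_g$. We may assume $g<h$. Then $v_p(i_h'')=g$ by
Lemma~\ref{flat}, and Lemma~\ref{source}(a) applied to $M/K$
gives $i_g''=i_h''=w_g$.

For (b), we use the identity $\phi_{L/K}^{\nu}=n\phi_{L/K}$
\cite[Cor.~6.11]{heier} for each of the three extensions.
Together with $\phi_{M/K}=\phi_{L/K}\circ\phi_{M/L}$
\cite[Th.~1.6]{lubin} it gives
$\phi_{M/K}^{\nu+\mu}=\lambda^{\nu+\mu}$. Let $t$ be any real
number greater than the minimum in (b), and choose $g$ which
attains the minimum defining $\phi_{M/K}^{\nu+\mu}(x+t)$. Since
the slopes of $\lambda^l$ are at most $p^l$,
\begin{equation} \label{shift}
i_g''+p^g(x+t)=\lambda^{\nu+\mu}(x+t)\le\lambda^l(x+t)
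\le\lambda^l(x)+p^lt.
\end{equation}
We claim that $\phi_{M/K}^l(x)+t\le i_g''+p^g(x+t)$. This is
clear if $g\le l$. If $g>l$ then (\ref{shift}) gives
$(p^{l+1}-p^l)t\le\lambda^l(x)-p^{l+1}x$. By the choice of $t$ we
must then have $(p^{l+1}-1)t>v_M(p)$. Since
$p^g-1\ge(g-l)(p^{l+1}-1)$, it follows from (\ref{lip}) that
\[\phi_{M/K}^l(x)+t\le i_l''+p^lx+t
\le i_g''+(g-l)v_M(p)+p^gx+t\le i_g''+p^g(x+t).\]
The claim and (\ref{shift}) give
$\phi_{M/K}^l(x)-\lambda^l(x)\le(p^l-1)t$, which proves (b).
\qed \medskip

If $\Kbar=\FF_2$ then all $r_j$ and $s_k$ are equal to 1, so
equality holds in (a) if and only if $|P_g|$ is odd for some
active jump $g$. Part (b) has the following consequence.

\begin{cor} \label{factor}
For $0\le l\le\nu+\mu$ we have
$\lambda^l\le\phi_{M/K}^l\le(1+p^{-1}+\dots+p^{-l})\lambda^l$. In
particular
\[w_l\le i_l''\le(1+p^{-1}+\dots+p^{-l})w_l.\]
Moreover, $i_l''<w_l+v_M(p)/p$.
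\end{cor}

\section{Towers of a given type} \label{presc}

We now fix a tower $M/L/K$ and ask what indices occur among the
towers over $K$ of the same type. If $x=0$, or if $x>0$ and
$\lambda^l$ has no vertex at $x$, then exactly one jump is active
at $(l,x)$. In these cases part (b) of the next theorem shows
that, for $\Kbar\ne\FF_2$, the type determines $\phi_{M/K}^l(x)$
only when Keating's condition holds.

\begin{theorem} \label{converse}
Let $M'/L$ range over the extensions with the same degree and
indices as $M/L$. \\[\smallskipamount]
(a) If $|\Kbar|>\nu+1$ then some $M'$ satisfies
$\phi_{M'/K}^l=\lambda^l$ for all $0\le l\le\nu+\mu$.
\\[\smallskipamount]
(b) If $|\Kbar|>2$ and $g$ is a tie, then $\rho_g=0$ for some
$M'$ and $\rho_g\ne0$ for some $M'$.
\end{theorem}

\begin{theorem} \label{list}
Suppose $m=p$ or $\nu=1$. If $\Kbar\ne\FF_2$ then the following
are equivalent for a sequence of integers
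$(\iota_0,\dots,\iota_{\nu+\mu})$:
\begin{enumerate}
\item It is the sequence of indices of $M'/K$ for some tower
$M'/L'/K$ of the same type as $M/L/K$.
\item It is admissible of degree $nm$ over $K$, with
$\iota_g\ge w_g$ when $g$ is a tie and $\iota_g=w_g$ for all
other $g$.
\end{enumerate}
If $\Kbar=\FF_2$ the same is true with $\iota_g>w_g$ in place of
$\iota_g\ge w_g$.
\end{theorem}

In characteristic 0 the residues $s_k$ cannot all be varied
independently. The next lemma shows that enough of them can. Call
a jump $k<\mu$ of $(i_k')$ {\em free} if $v_p(i_k')=k$.

\begin{lemma} \label{free}
Let $g$ be a jump of $(w_g)$ and let $(j,k)\in P_g$ with $j\ge1$
and $k<\mu$. Then $k$ is free.
\end{lemma}

\proof If not, Lemma~\ref{source} gives
$i_k'=i_{k+1}'+v_M(p)$. Using (\ref{lip}) we get
\[w(j-1,k+1)\le mi_j+v_M(p)+p^{j-1}i_{k+1}'<w(j,k)=w_g,\]
which is impossible. \qed \medskip

\proofof{converse} Let $k$ be free, and let $\beta_{i_k'}$ vary
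in $R\smallsetminus\{0\}$. By Lemma~\ref{change} the indices of
$M/L$ do not change. By Lemma~\ref{coef}(b), $s_k$ takes every
value in $\Kbar^{\times}$. For jumps $k'>k$ the residue $s_{k'}$
stays fixed, since it depends on a coefficient $\beta_t$ with
$v_p(m+t)\ge k'$. Thus we may prescribe the $s_k$ with $k$ free
one at a time, in decreasing order of $k$.

Let $g$ be a tie, and let $k_1>\dots>k_a$ be the second
coordinates of the elements of $P_g$. By Lemma~\ref{free},
$k_2,\dots,k_a$ are free. Once $s_{k_1},\dots,s_{k_{b-1}}$ are
known, exactly one value of $s_{k_b}$ in $\Kbar$ makes the sum of
the first $b$ terms of $\rho_g$ vanish, because $\Kbar$ is
perfect. This value is nonzero if the preceding partial sum is
nonzero. When $|\Kbar|>2$ we can therefore keep the first $a-1$
partial sums nonzero, and then make $\rho_g$ zero or nonzero as
we wish. This proves (b).

For (a), note that $1\le g-k_a\le\nu$. So a given $k$ is the
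smallest second coordinate in $P_g$ for at most $\nu$ ties $g$,
and each of these excludes at most one value of $s_k$. Since
$|\Kbar^{\times}|>\nu$ we can make $\rho_g\ne0$ for all ties at
once. For the other jumps $\rho_g\ne0$ is automatic, so (a)
follows from Theorem~\ref{main}(a). \qed \medskip

\proofof{list} A tie $g$ has one of the following forms.
\begin{itemize}
\item Case I ($m=p$): $P_g=\{(g-1,1),(g,0)\}$ with
$1\le g\le\nu$, and $w_g=pi_{g-1}>pi_g\ge w_{g+1}$.
\item Case II ($\nu=1$): $P_g=\{(1,g-1),(0,g)\}$ with
$1\le g\le\mu$, and
$w_g=mi_0+i_g'=pi_{g-1}'>pi_g'\ge w_{g+1}$.
\end{itemize}
In both cases $g<\nu+\mu$ and $g+1$ is a jump. Hence if $h$ is
not a tie, neither is the jump $g\le h$ with $w_g=w_h$, and
(\ref{crit}) gives $w_h\le i_h''\le i_g''=w_h$. If $\Kbar=\FF_2$
then $\rho_g=0$ for every tie. Together with Lemma~\ref{adm} and
Theorem~\ref{main}(a) this shows that Condition~1 implies
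Condition~2.

Assume Condition~2. For a tie $g$ let $g^-$ be the largest
integer less than $g$ which is not a tie. Let $Z$ be the finite
set of integers $d$ such that $g=v_p(d)$ is a tie and
$w_g\le d\le w_{g^-}$. Write
$\hat{H}(X)=\sum_d\gamma_dX^{nm+d}$ for the standard series of
$M/K$. We will modify the tower within its type so that
\begin{equation} \label{goal}
\gamma_d\ne0\iff d=\iota_{v_p(d)}\qquad\text{for all }d\in Z.
\end{equation}
We treat the elements of $Z$ in increasing order, so it suffices
to achieve (\ref{goal}) for one $d$ without changing
$\gamma_{d'}$ for $d'<d$.

Set $g=v_p(d)$ and $t=d/p$. In Case~I replace $\alpha_t$ by an
element $\alpha_t+\theta$ of $R$, and in Case~II replace
$\beta_t$ by an element $\beta_t+\theta$ of $R$. If $d=w_g$ we
require the new coefficient to be nonzero. By Lemma~\ref{change}
the resulting pair of series defines a tower of the same type.
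Let $\pi$ be the corresponding uniformizer of its top field. We
claim that the old series $H$ satisfies
\begin{equation} \label{pert}
\pi_K\equiv H(\pi)+\chi\pi^{nm+d}\pmod{\pi^{nm+d+1}},
\end{equation}
where $\chi=\theta$ in Case~I and $\chi=\binom{n}{p}\theta^p$ in
Case~II.

In Case~I this holds because
$\pi_K=F(G(\pi))+\theta G(\pi)^{n+t}$. In Case~II set $a=g^-$.
Since $a+1$ is a tie we have
$pi_a'=mi_0+i_{a+1}'<mi_0+i_a'$. Therefore
\[pt=d\le w_a\le mi_0+i_a'<\frac{p}{p-1}\,mi_0,\]
which gives $mi_0+t>pt$. Now $G(\pi)=\pi_L(1+\delta)$ with
$\delta\equiv-\theta\pi^t\pmod{\pi^{t+1}}$, so
$H(\pi)=\pi_K(1+\sum_hc_h\delta^h)$. The terms $c_h\delta^h$ with
$h<p$ are divisible by $\pi^{mi_0+t}$, and those with $h>p$ by
$\pi^{(p+1)t}$. Since $c_p\equiv\binom{n}{p}\pmod{\pi_L}$, this
proves (\ref{pert}).

By (\ref{unit}) the congruence (\ref{pert}) also holds with
$\hat{H}$ in place of $H$. Hence the modification leaves
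$\gamma_{d'}$ unchanged for $d'<d$ and adds $\overline{\chi}$ to
$\overline{\gamma}_d$. If $d>w_g$ then $\overline{\chi}$ can be
any element of $\Kbar$, since $p\nmid\binom{n}{p}$ in Case~II. So
we can satisfy (\ref{goal}) for this $d$.

Suppose $d=w_g$. By (\ref{def}), Lemma~\ref{source}(a) and
(\ref{crit}), a tower of our type has $\gamma_d\ne0$ if and only
if $\rho_g\ne0$. Here $\rho_g$ is a sum of two nonzero terms. By
Lemma~\ref{coef}(b) our modification gives $r_{g-1}$ (in Case~I)
or $s_{g-1}$ (in Case~II) an arbitrary nonzero value, and fixes
the other three residues in $\rho_g$. (In Case~I the field $L$
changes, but $s_1=1$, and $s_0$ depends only on $G$ because 0 is
free.) So we can make $\rho_g=0$, and if $\Kbar\ne\FF_2$ we can
also make $\rho_g\ne0$. If $\Kbar=\FF_2$ only the former is
needed, since $\iota_g>w_g$. This establishes (\ref{goal}).

It remains to show that (\ref{goal}) implies $i_h''=\iota_h$ for
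all $h$. By Lemma~\ref{adm} both sequences satisfy (\ref{lip})
and the numerical conclusions of Lemma~\ref{source}. They agree
away from the ties, so at a tie $q$ both lie in $[w_q,w_{q^-}]$.
First let $q=\min\{v_p(\iota_h),\nu+\mu\}$. If $q$ is a tie then
$v_p(\iota_q)=q$ and $\iota_q\in Z$, so $\gamma_{\iota_q}\ne0$.
Thus $i_q''\le\iota_q$ whether or not $q$ is a tie, and
\[i_h''\le i_q''+(q-h)^+v_M(p)\le\iota_q+(q-h)^+v_M(p)=\iota_h.\]
Next let $q=\min\{v_p(i_h''),\nu+\mu\}$. If $q$ is a tie then
$v_p(i_q'')=q$, $i_q''\in Z$, and $\gamma_{i_q''}\ne0$. Thus
$\iota_q=i_q''$ whether or not $q$ is a tie, and the same
computation gives $\iota_h\le i_h''$. \qed

\begin{cor}
Let $l\ge1$. Over every $K$ there is a tower for which equality
holds in Theorem~\ref{main}(b) for all $x\ge0$, and
$i_l''=(1+p^{-1}+\dots+p^{-l})w_l>0$. Furthermore, the coefficient
$(p^l-1)/(p^{l+1}-1)$ of $v_M(p)$ in Theorem~\ref{main}(b) cannot
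be replaced by a smaller constant independent of $K$.
\end{cor}

\proof Let $b\ge1$ be prime to $p$ with
$b(p^{l+1}-1)<p^{l+1}v_K(p)$; for instance, $b=1$. Then
$b(p-1)<pv_K(p)$, so by Lemma~\ref{adm} there is a tower with
$n=p^l$, $m=p$, $i_j=b(p^l-p^j)$ for $j\le l$, and
$i_0'=b(p-1)$. Here $w_g=b(p^{l+1}-p^g)$ for $g\le l+1$, and the
ties are $1,\dots,l$. By Theorem~\ref{list} we may choose the
tower so that $i_0''=\dots=i_l''=b(p^{l+1}-1)$. Then
\[\phi_{M/K}^l(x)-\lambda^l(x)=(p^l-1)(b-x)^+,\qquad
(\lambda^l(x)-p^{l+1}x)^+=(p^{l+1}-p^l)(b-x)^+,\]
which proves the first statement. In characteristic 0 we can take
$b\ge v_M(p)/(p^{l+1}-1)-2$. Setting $x=0$ and letting $v_K(p)$
grow gives the second. \qed

\section{Universality} \label{univ}

In Theorem~\ref{list} each tie was controlled by its own
coefficients. In general the same residues occur in many of the
$\rho_g$, and we show that the resulting equations can be
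arbitrarily complicated. The prime $p$ is fixed throughout.

\begin{theorem} \label{universal}
Let $\Sigma$ be a finite system of polynomial equations over
$\FF_p$. There are a type $(n,m,(i_j),(i_k'))$ and an integer $l$
such that, for every $K$ with $\Kbar\ne\FF_2$, towers of this
type exist over $K$ and the following are equivalent:
\begin{enumerate}
\item $\Sigma$ has a solution in $\Kbar$.
\item Some tower $M/L/K$ of this type has $i_l''\ge nm$.
\item Some tower $M/L/K$ of this type has
$\phi_{M/K}^l(1)>\lambda^l(1)$.
\end{enumerate}
For systems of degree at most 2, the type and $l$ can be computed
from $\Sigma$ in polynomial time.
\end{theorem}

We first translate $\Sigma$ into linear algebra. A {\em
configuration} consists of nonempty sets
$C_0,\dots,C_{Y-1}\subset\{0,\dots,N-1\}$ and
$E_0,\dots,E_{T-1}\subset\{0,\dots,Y-1\}$. A {\em realization}
of it over $\Kbar$ consists of vectors
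$B_y=(B_y(h))_{0\le h<N}\in\Kbar^N$ with support exactly $C_y$,
and scalars $a_{t,y}\in\Kbar^{\times}$ for $y\in E_t$, such that
\begin{equation} \label{dep}
\sum_{y\in E_t}a_{t,y}B_y=0\qquad(0\le t<T).
\end{equation}
The following lemma is a version of von Staudt's construction.

\begin{lemma} \label{staudt}
There is a configuration, depending only on $\Sigma$, which has a
realization over a given $\Kbar\ne\FF_2$ if and only if $\Sigma$
has a solution in $\Kbar$. We may take $0\in C_0$ and
$E_0=\{0,Y-1\}$. For systems of degree at most 2 it can be
computed in polynomial time.
\end{lemma}

\proof Since $|\Kbar|>2$, every element of $\Kbar$ is a sum of
two nonzero elements. So we may replace each unknown by a sum of
two unknowns which range over $\Kbar^{\times}$. Expand each
equation as a sum of monic monomials, allowing repetitions. Put
$\xi_0=1$, and introduce a new unknown for each partial product
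and each occurrence of a monomial. An unknown can be copied by
means of the equations $\xi_a+\xi_b=0$, $\xi_b+\xi_c=0$. In this
way we reduce to a system in
$\xi_0,\dots,\xi_{N-1}\in\Kbar^{\times}$ whose equations have the
forms
\[\text{(S)}\quad\sum_{h\in I}\xi_h=0\quad(I\ne\varnothing),
\qquad\text{(P)}\quad\xi_a\xi_c=\xi_b\xi_0\quad
(0,a,b,c\text{ distinct}).\]
These are homogeneous, so the condition $\xi_0=1$ may be dropped.

Now introduce unknown vectors in $\Kbar^N$: a vector $V$ with
full support, vectors $U_h$ with support $\{h\}$, vectors
$W_{ab}=W_{ba}$ with support $\{a,b\}$ for $a\ne b$, and a vector
$V_I$ with support $I$ for each set $I$ used below. Impose the
conditions
\[W_{ab}\in\langle W_{0a},W_{0b}\rangle\quad(0<a<b),\qquad
V_I\in\langle V,\;U_h:h\notin I\rangle.\]
Let $e_h$ denote the standard basis vectors. After rescaling the
coordinates we may assume that each $W_{0a}$ is proportional to
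$e_0-e_a$. Write $V=\sum\xi_he_h$. The conditions then say
exactly that $W_{ab}$ is proportional to $e_a-e_b$ and that $V_I$
is proportional to $\sum_{h\in I}\xi_he_h$. Hence (S) and (P) are
equivalent respectively to the further conditions
\[V_I\in\langle W_{ab}:a,b\in I\rangle,\qquad
V_{\{a,b\}}\in\langle V_{\{0,c\}},W_{0a},W_{bc}\rangle.\]

Finally we put these conditions in the form (\ref{dep}). Give
each unknown vector $A$ a twin $A'$ with the same support, and
require a relation (\ref{dep}) between $A$ and $A'$, which makes
them proportional. Since every scalar is a sum of two nonzero
scalars, $A\in\langle A_1,\dots,A_b\rangle$ is then equivalent to
the existence of a relation (\ref{dep}) among
$A,A_1,A_1',\dots,A_b,A_b'$. Number the vectors so that $V$ comes
first and $V'$ last, and list the relation between them first.
For systems of degree at most 2 each step takes polynomial time.
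\qed \medskip

\proofof{universal} Take the configuration given by
Lemma~\ref{staudt}. Set
\[D=TN,\qquad\mu=YD,\qquad l=\mu-1,\qquad m=p^{\mu},\qquad
b_y=1+p(Y-y),\]
and let $n=p^{\nu}$ be the least power of $p$ greater than
$mb_0$. Define
\begin{alignat*}{3}
j(t,y)&=(Y-1-y)D+tN,&\qquad u_{j(t,y)}&=n-p^{j(t,y)}b_y
&\qquad&(y\in E_t), \\
k(y,h)&=yD+h,&u'_{k(y,h)}&=mb_y-p^{k(y,h)}&&(h\in C_y).
\end{alignat*}
The $j(t,y)$ are distinct and form a subset $J$ of
$\{0,\dots,l\}$ which contains $j(0,Y-1)=0$. Likewise the
$k(y,h)$ are distinct and form a subset $J'$ which contains
$k(0,0)=0$. Both $u_j$ and $u_k'$ are strictly decreasing
functions of their subscripts, and
\[v_p(u_j)=j,\qquad v_p(u_k')=k,\qquad0<u_j<n,\qquad m<u_k'<n.\]
For any $f_j,f_k'\in R\smallsetminus\{0\}$ the series
\begin{equation} \label{FG}
F(X)=X^n\Bigl(1+\sum_{j\in J}f_jX^{u_j}\Bigr),\qquad
G(X)=X^m\Bigl(1+\sum_{k\in J'}f_k'X^{u_k'}\Bigr)
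\end{equation}
define a tower over $K$. Since $v_L(p)\ge n$ and
$v_M(p)\ge nm$, formula (\ref{def}) shows that the jumps of
$(i_j)$ form the set $J\cup\{\nu\}$, with $i_j=u_j$ for $j\in J$.
Similarly the jumps of $(i_k')$ form the set $J'\cup\{\mu\}$,
with $i_k'=u_k'$ for $k\in J'$. This type does not depend on $K$.
It consists of $O(YTN)$ integers with $O(YTN)$ digits each, and
is computed from the configuration in polynomial time.

Let $j=j(t,y)$ and $k=k(y',h)$. Since $tN+h<D$, we have
$j+k\le l$ if and only if $y'\le y$. In addition,
\begin{equation} \label{wjk}
w(j,k)=nm-p^{j+k}+p^{j+1}m(y-y').
\end{equation}
Call $(j,k)$ {\em diagonal} if $y'=y$. In that case $j+k$ is equal
to $g(t,h)=(Y-1)D+tN+h$, which determines $t$ and $h$. If $y'<y$
then $w(j,k)>nm$. Since $\nu,\mu>l$, we have now accounted for
all pairs of jumps with $j+k\le l$. Hence $\lambda^l(1)=nm$. The
jumps active at $(l,1)$ are those $g(t,h)$ which arise from a
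diagonal pair, and for these
\[P_{g(t,h)}=\{(j(t,y),k(y,h)):y\in E_t,\;h\in C_y\}.\]

Since $\phi_{M/K}^l(1)>i_l''$, Condition~2 implies Condition~3.

Suppose some tower of our type satisfies Condition~3. By
Theorem~\ref{main}(a) we have $\rho_g=0$ for every active jump
$g$. Define nonzero scalars $a_{t,y}$, and vectors $B_y$ with
support $C_y$, by
\begin{equation} \label{dict}
a_{t,y}^{p^{tN}}=r_{j(t,y)},\qquad
B_y(h)=s_{k(y,h)}^{p^{(Y-1-y)D}}\quad(h\in C_y).
\end{equation}
Then for all $t$ and $h$,
\begin{equation} \label{sum}
\Bigl(\sum_{y\in E_t}a_{t,y}B_y(h)\Bigr)^{p^{tN}}
=\sum_{y\in E_t,\;h\in C_y}r_{j(t,y)}\,s_{k(y,h)}^{p^{j(t,y)}}.
\end{equation}
The right side is either an empty sum or $\rho_{g(t,h)}$, so it
vanishes. Thus we have a realization, and Condition~1 holds.

Suppose Condition~1 holds, and choose a realization. Since
$\Kbar$ is perfect there are $f_j,f_k'\in R\smallsetminus\{0\}$
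whose residue classes satisfy (\ref{dict}) in place of
$r_j,s_k$. Consider the tower (\ref{FG}), and set
$\Gamma=\sum_kf_k'X^{u_k'}$. We compute modulo $p$, recalling
that the image of $R$ in $\OO_K/p\OO_K$ is a field isomorphic to
$\Kbar$. We have
\[X^{-nm}H(X)\equiv1+\Gamma^n+\sum_{j\in J}f_jX^{mu_j}
\bigl(1+\Gamma^{p^j}\bigr)^{(n+u_j)/p^j}\pmod p.\]
The exponents in $1+\Gamma^n$ are divisible by $m=p^{l+1}$. The
remaining monomials have exponents
$mu_j+p^j(u_{k_1}'+\dots+u_{k_a}')$ with $a\ge0$. Suppose such an
exponent is not divisible by $p^{l+1}$. Then $a\ge1$ and, after
reordering, $j+k_1\le l$. Using (\ref{wjk}) and
$p^ju_k'>p^jm>p^{j+k_1}$, we see that the exponent is greater
than $nm$ unless $a=1$ and $(j,k_1)$ is diagonal.

Since $(n+u_j)/p^j\equiv-1\pmod p$, a diagonal pair $(j,k)$
contributes $-f_j(f_k')^{p^j}X^{nm-p^{j+k}}$. By (\ref{dep}) and
(\ref{sum}) the contributions with a given value of $j+k$ add up
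to zero. Hence every monomial $X^d$ which occurs in $H$ modulo
$p$ has $p^{l+1}\mid d$ or $d>2nm$. In the first case $p$ divides
$\binom{d}{p^g}$ for all $g\le l$. Therefore the analog of
(\ref{ch}) for $H$ gives
\[v_M(z_g)\ge\min\{nm,v_M(p)\}=nm\qquad(0\le g\le l).\]
By (\ref{zg}) we get $i_l''\ge nm$, which is Condition~2.
\qed \medskip

For example, let $\Sigma$ be the equation $Q(\xi)=0$, where
$Q$ is irreducible of degree $d$ over $\FF_p$. If
$\Kbar=\FF_{p^f}\ne\FF_2$, then the conditions of the theorem
hold precisely when $d\mid f$. Since they hold for some $K$,
every jump active at $(l,1)$ is a tie. Yet when $d\nmid f$ all
towers of this type satisfy $\phi_{M/K}^l(1)=\lambda^l(1)$. So
the converse to Keating's condition obtained in
Section~\ref{presc} does not extend to the vertices of
$\lambda^l$.

Over any field, the equations $\xi^2=\xi$, $\xi''=\xi\xi'$ and
$\xi'=1-\xi$ simulate the inputs and gates of a Boolean circuit.
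Solvability of systems of degree at most 2 is therefore NP-hard,
and we obtain the following.

\begin{cor}
Fix $K$, of either characteristic, with $\Kbar\ne\FF_2$. Given a
type and an integer $l$, it is NP-hard to compute the largest
value of $i_l''$ among the towers of this type over $K$. It is
also NP-hard to decide whether one of these towers has
$\phi_{M/K}^l(1)>\lambda^l(1)$.
\end{cor}

\end{document}
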